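\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Systems of Word Equations and Solutions of Maximal Rank: \\ an Absolute Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nontrivial constant-free word equation on $n$ unknowns has either infinitely many or at most 49 linearly nonequivalent solutions of rank $n-1$. It follows that if the equations of a sequence have a common solution of rank $n-1$, and each of them removes a solution of this rank, then there are at most 50 equations. The previously published bounds grow with the lengths of the equations. Ours depends neither on these lengths nor on the number of unknowns.
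\end{abstract}

\section{Introduction}

By the defect theorem, one of the starting points of combinatorics on words \cite{Lo83}, the solutions of a nontrivial constant-free equation on $n$ unknowns have rank at most $n-1$. Suppose that equations are imposed one after another, and that each of them removes some solution of this maximal rank. How long can this go on before no such solution is left?

The question is a variant of the problem of bounding independent systems and chains of word equations \cite{CuKa83,KaSa11}. These are always finite \cite{AlLa85,Gu86}, but the proofs give no bound. Saarela \cite{Sa11} used polynomials to show that if two nontrivial equations $E_1,E_2$ do not have the same solutions of rank $n-1$, then the length types of their common solutions of this rank lie in $|E_1|^2$ hyperplanes. He deduced the bound $|E_1|^2+1$ for the above question. Holub and \v Zemli\v cka \cite{HoZe15} replaced the quadratic bounds by linear ones.

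More is known about independent systems on three unknowns having a nonperiodic solution. Nowotka and Saarela proved first a logarithmic bound \cite{NoSa18} and then the bound 17 \cite{NoSa22}. Hamai \cite{Ha26} recently found such a system of size three and announced that this is optimal. The method of Nowotka and Saarela is tied to three unknowns, because it uses the classification of three-generator submonoids of free monoids \cite{BuMa73}.

In this article we replace $|E_1|^2$ by 49 in both of Saarela's theorems, for every $n$. The new ingredient is a structure theorem for solutions of rank $n-1$, which takes the place of the classification. We also rely on two earlier ideas: the reduction to equations with constants and one unknown \cite{NoSa18,NoSa22}, and the comparison of the first highest points on the two sides of an equation \cite{Sa17,NoSa22}.

The order of the bound is optimal, but we do not determine the best constant. For the question above it lies between 3 and 50. We do not bound systems whose independence is witnessed only by solutions of lower rank.

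The paper is organized as follows. In Sect.~\ref{sect:basic} we divide the solutions into classes and recall the two results on word equations that we build on. In Sect.~\ref{sect:cells} we show that all relations of a solution of rank $n-1$ come from one circuit drawn on one word. In Sect.~\ref{sect:periodic} we prove that this circuit is either an equation itself or has a simple periodic form. Section~\ref{sect:keys} selects for every class an unknown, called its key, and describes where it occurs. In Sect.~\ref{sect:solsets} we count the classes, and in Sect.~\ref{sect:indsyst} we obtain the bounds for systems.

\section{Basic Theorems} \label{sect:basic}

Let $\Xi$ be a set of $n$ unknowns. An \emph{equation} $u=v$ is a pair of words in $\Xi^*$, and it is \emph{trivial} if these are the same word. A \emph{solution} is a morphism $h:\Xi^*\to\Sigma^*$ with $h(u)=h(v)$. We let $\Sigma$ be the set of positive integers and put $\Gamma=\{1,\dots,n-1\}$. The \emph{rank} of $h$ is the least size of a set of words whose products include all $h(x)$, and the \emph{length type} of $h$ is the vector $(|h(x)|)_{x\in\Xi}$.

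The free group on $\Xi$ is $F(\Xi)$. For a word or a group word $w$, let $\alp(w)$ be its set of letters and $\Psi(w)$ its vector of exponent sums. The equation $u=v$ is \emph{balanced} if $\Psi(u)=\Psi(v)$.

Let $h$ be a solution of rank $n-1$ of a nontrivial equation. We recall the standard factorization $h=\theta\circ g$, where $g:\Xi^*\to\Gamma^*$ and $\theta$ is injective.

If $h$ erases an unknown $x$, the other images form a code by the defect theorem. Then $g$ erases $x$ and maps the other unknowns bijectively to $\Gamma$. We put $\lambda=\Psi(x)$.

If $h$ is nonerasing, cancel the common prefix of the two sides and let $x_0,y_0$ be their first unknowns, with $|h(x_0)|\ge|h(y_0)|$. If the inequality is strict, apply $\phi_0:x_0\mapsto y_0x_0$ to the equation, remove the prefix $h(y_0)$ from $h(x_0)$, and repeat. After some number $m$ of steps the first unknowns $x_m,y_m$ have the same image, and the $n-1$ remaining words form a code by the defect theorem. Let $g_m:\Xi\to\Gamma$ be a surjection identifying $x_m$ and $y_m$, and put
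\[
 g_i=g_m\circ\phi_{m-1}\circ\dots\circ\phi_i,\qquad g=g_0 .
\]
The words $g_i(x)$ have distinct last letters, except for the pair $x_m,y_m$. Because $x_i\in\{x_{i+1},y_{i+1}\}$, backward induction shows that they have distinct first letters, except for the pair $x_i,y_i$. The $\phi_i$ are automorphisms of $F(\Xi)$. Thus $g:F(\Xi)\to F(\Gamma)$ is onto, and its kernel is the normal closure of one element $r$, which is part of a basis. We put $\lambda=\Psi(r)$.

Morphisms $g$ obtained in either way are called \emph{reduced}. The vector $\lambda$ generates the kernel of the induced map $\Z^\Xi\to\Z^\Gamma$. Two reduced solutions of an equation are in the same \emph{class} if their vectors $\lambda$ are parallel. This is the linear equivalence of \cite{HoZe15}. Note that $h$ and $g$ satisfy the same equations, and that the length type of $h$ is orthogonal to $\lambda$.

We use the polynomials of \cite{Sa11}, extended to free groups as in \cite{Fo53}. For $w\in F(\Gamma)$, let $|w|$ be the total exponent sum, and define $P_w\in\Z[X^{\pm1}]$ by $P_i=i$ for $i\in\Gamma$ and $P_{ww'}=P_w+X^{|w|}P_{w'}$. For $L\in\Z^\Xi$ and $w\in F(\Xi)$, define the vector $S_w\in\Z[X^{\pm1}]^\Xi$ by
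\[
 S_x=\Psi(x)\quad(x\in\Xi),\qquad S_{ww'}=S_w+X^{L\cdot\Psi(w)}S_{w'} .
\]
If $h$ has length type $L$, then $P_{h(w)}=S_w\cdot(P_{h(x)})_{x\in\Xi}$.

\begin{lemma} \label{lem:classes}
Let $g,g'$ be reduced solutions of a nontrivial equation. If they are in the same class, they satisfy the same equations. Otherwise no positive vector is orthogonal to both $\lambda$ and $\lambda'$.
\end{lemma}
\begin{proof}
This is clear if one of them is erasing, so assume that neither is. Let $L$ be a positive integer vector orthogonal to $\lambda$ and $\lambda'$. If $g(u)=g(v)$, then $uv^{-1}$ is a product of conjugates of $r^{\pm1}$, so $S_u-S_v$ is a multiple of $S_r$. For the given nontrivial equation this vector is nonzero, and it is also a multiple of $S_{r'}$. Thus $S_r$ and $S_{r'}$ are linearly dependent. Setting $X=1$ shows that $\lambda$ and $\lambda'$ are parallel, which proves the second claim.

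If they are parallel, we can let $L$ be the length type of $g'$. Then $S_{r'}$ is orthogonal to $(P_{g'(x)})_x$, and so is $S_u-S_v$ whenever $g(u)=g(v)$. Hence $g'(u)=g'(v)$. The converse is symmetric.
\end{proof}

We need two known results.

\begin{theorem}[{Saarela \cite[Theorem 5.3]{Sa11}}] \label{thm:finite}
If two nontrivial equations do not have the same solutions of rank $n-1$, then the length types of their common solutions of rank $n-1$ lie in finitely many hyperplanes.
\end{theorem}

\begin{theorem}[Nowotka and Saarela \cite{NoSa22}] \label{thm:onevar}
An equation with constants and one unknown has either infinitely many solutions or at most three.
\end{theorem}

The second one will be used in the following form.

\begin{lemma} \label{lem:four}
Let $h:\Xi^*\to\Gamma^*$ solve a nontrivial balanced equation, let $z\in\Xi$, and let the vectors $\Psi(h(x))$, $x\ne z$, be linearly independent. Suppose that four homomorphisms $f:F(\Xi)\to F(\Gamma)$ solve the equation, agree with $h$ on $\Xi\smallsetminus\{z\}$, and have distinct positive values $|f(z)|$. Then the equation has infinitely many classes.
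\end{lemma}
\begin{proof}
Replace every $x\ne z$ by $h(x)$. These words form a code, so we get a nontrivial equation on the unknown $z$. Cancel the common prefix and suffix. Because $h(z)$ is a solution, one side begins with $z$ and the other with $Wz$ for some $W\in\Gamma^+$. Similarly, exactly one side ends with $z$.

Let $\ell=|f(z)|$, and let $M$ be the length of either side when $z$ is given length $\ell$. Computing the polynomials of the two sides gives $QP_{f(z)}=Q'$, where $Q$ comes from the occurrences of $z$ and $Q'$ from the constants. The lowest and highest exponents of $Q$ are $0$ and $M-\ell$, and those of $Q'$ are in $[0,M-1]$. So the exponents of $P_{f(z)}$ are in $[0,\ell-1]$. Its coefficients form a word of length $\ell$ over $\Z$ that solves the equation. This word is a prefix of a power of $W$, so it is in $\Gamma^*$.

By Theorem \ref{thm:onevar}, there are solutions of infinitely many lengths. They give solutions of rank $n-1$ of the original equation. Their vectors $\lambda$ satisfy $\lambda_z\neq0$ by the independence assumption, so different lengths give different classes.
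\end{proof}

\section{Cells of a Solution} \label{sect:cells}

In this section and the next one, $g$ is a nonerasing reduced morphism and $\nm w=|g(w)|$.

For $\omega\in\Gamma^*$, let $G(\omega)$ be the graph on the vertices $0,\dots,|\omega|$ that has an edge labeled $x$ from $i$ to $j$ whenever the factor of $\omega$ between these positions is $g(x)$. A \emph{path} is always directed. A \emph{circuit} is a simple closed walk that may use edges in either direction. A \emph{cycle} is a rational combination of edges with zero boundary. An oriented circuit is a cycle, and its label is an element of $F(\Xi)$.

\begin{theorem} \label{thm:cell}
There are a word $\kappa$ and a circuit $R$ in $G(\kappa)$ through the vertices $0$ and $|\kappa|$ such that the following hold.
\begin{enumerate}
\item Every cycle in every $G(\omega)$ is a combination of the copies of $R$ placed on the occurrences of $\kappa$ in $\omega$. If the cycle is integral, so are the coefficients.
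\item The kernel of $g$ in $F(\Xi)$ is the normal closure of the label $r$ of $R$.
\item $|\kappa|<\sum_{x\in\alp(r)}\nm x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cA=\Q\langle\Gamma\rangle$ and $\cK=\Q[F(\Gamma)]$. Submodules of free left $\cA$-modules are free \cite{Co06}. Because $F(\Gamma)$ is orderable, $\cK$ is a domain whose units are monomials. View $we_x\in\cK^\Xi$ as an edge from $w$ to $wg(x)$, with boundary $wg(x)-w$. Let $Z\subset\cA^\Xi$ and $Z'\subset\cK^\Xi$ be the left modules of elements with zero boundary. We identify the vertices of $G(\omega)$ with the prefixes of $\omega$.

The substitution $e_{x_i}\mapsto e_{y_i}+g_i(y_i)e_{x_i}$ is an automorphism of $\cK^\Xi$ that takes the cycles for $g_i$ onto the cycles for $g_{i+1}$. The cycles for $g_m$ are the multiples of $e_{x_m}-e_{y_m}$, because the Cayley graph of $F(\Gamma)$ is a tree. Let $\Lambda:\cK^\Xi\to\cK$ be the composition of all these substitutions and the projection to the coordinate $x_m$. It maps $Z'$ isomorphically onto $\cK$. For $w\in\Gamma^*$, the element $\Lambda(we_x)$ is a sum of distinct prefixes of $wg(x)$, and $wg(x)$ is among them if and only if $x=x_m$.

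The boundaries of the elements of $\cA^\Xi$ form a left ideal, which is free. Thus $Z$ is a free direct summand of $\cA^\Xi$. It is nonzero, because $g$ is not injective. Let $R$ be an element of a basis of $Z$, and extend its coordinate function to a linear map $f:\cK^\Xi\to\cK$. If $R^*\in Z'$ and $\Lambda(R^*)=1$, then $f(C)=\Lambda(C)f(R^*)$ for all $C\in Z'$. Since $f(R)=1$, the element $\Lambda(R)$ is a unit and $f$ is injective on $Z'$. So $Z=\cA R$, and after scaling, $\Lambda(R)$ is a word $\kappa$.

Let $C=QR$ be a cycle in $G(\omega)$. Then $\Lambda(C)=Q\kappa$ is a combination of prefixes of $\omega$, integral if $C$ is. So $w\kappa$ is a prefix of $\omega$ for every word $w$ appearing in $Q$.

We show that $R$ lies in $G(\kappa)$. At a longest vertex of $R$ all edges of $R$ are incoming, so there are two of them, labeled $x_m$ and $y_m$. This vertex appears in $\Lambda(R)$ and is therefore $\kappa$. Suppose that some edge of $R$ ends at a word $t$ that is not a prefix of $\kappa$, and choose $t$ as long as possible. Take a nonzero cycle $QR$ in some $G(\omega)$, and let $w$ be the longest word in $Q$. Then $wt$ is not a prefix of $\omega$, so this copy of the edge must cancel. Thus $wt=w't'$ for a shorter word $w'$ in $Q$ and a longer endpoint $t'$ in $R$. But $t'$ is a prefix of $\kappa$, so $w't'$ is a prefix of $\omega$, a contradiction.

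This proves the first claim and shows that the cycle space of $G(\kappa)$ is $\Q R$. One edge of $R$ has coefficient $1$, so $R$ is a circuit. It contains the vertex $0$, since otherwise the generator $R$ would be a letter times an element of $Z$.

Finally, let $\kappa_i,R_i,r_i$ be the corresponding objects for $g_i$. The substitution takes $R_i$ to $\kappa_i\kappa_{i+1}^{-1}R_{i+1}$. In the resulting closed walk, an edge can be used twice only where both an $x_i$-edge and a $y_i$-edge of $R_i$ leave a vertex, and these two uses are consecutive and cancel. After these cancellations the walk is therefore the translated circuit $R_{i+1}$. Hence $\phi_i(r_i)$ is conjugate to $r_{i+1}$, and the second claim follows by induction. Both circuits have an $x_i$-edge at their first vertex, so $\kappa_i=g_i(y_i)\kappa_{i+1}$. Because $x_i\in\alp(r_{i+1})\subseteq\alp(r_i)$, the number $\sum_{x\in\alp(r_i)}|g_i(x)|-|\kappa_i|$ does not increase with $i$. It equals $1$ for $i=m$.
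\end{proof}

\begin{example}
If $g(x)=12$, $g(y)=1$ and $g(z)=21$, then $\kappa=121$ and $r=xy(yz)^{-1}$. If $n=2$, $g(x)=111$ and $g(y)=11$, then $\kappa=1111$, the circuit visits $0,3,1,4,2,0$, and $r=xy^{-1}xy^{-2}$. In the second case the circuit is not a pair of paths.
\end{example}

Let $g$ solve an equation $u=v$ whose sides begin with different unknowns and end with different unknowns. The sides are paths in $G(g(u))$. The copies of $R$ with a nonzero coefficient in the cycle $u-v$ are the \emph{cells} of the equation. We will use the following consequences of Theorem \ref{thm:cell} and their mirror images.
\begin{itemize}
\item The first cell starts at $0$. For every $x\in\alp(r)$, its leftmost $x$-edge is in no other cell, so this edge lies on $u$ or on $v$.
\item A path between two vertices of a cell runs along the cell, because $G(\kappa)$ has only one circuit.
\end{itemize}
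An unknown is \emph{free} for $g$ if it is not in $\alp(r)$.

\section{Periodic Cells} \label{sect:periodic}

A vertex of $R$ is a \emph{source} if both of its edges in $R$ are outgoing, and a \emph{sink} if both are incoming. In this section we assume that $R$ has more than one source. Let $d$ be the least nonzero source and $\tau$ the least period of $\kappa$. If two occurrences of $\kappa$ overlap in at least $\tau$ letters, their distance is divisible by $\tau$.

Let $u=v$ be as above, and let $u^\circ,v^\circ$ be the shortest nonempty prefixes of its sides that have the same image. These two paths meet only at their ends.

\begin{lemma} \label{lem:second}
The equation $u^\circ=v^\circ$ has a cell starting at $d$. Moreover, $\tau$ divides $d$ and $d+\tau<|\kappa|$.
\end{lemma}
\begin{proof}
There is no path from $0$ to $d$, since it would run along the first cell. Let $t\le d$ be the least vertex that lies on a cell and cannot be reached from $0$. It is a source of every cell containing it. Its outgoing edges are not on $u^\circ$ or $v^\circ$, so they cancel, and $t$ lies on two cells. In the earlier one it is a nonzero source, so that cell starts at $0$ and $t=d$. The later one must then start at $d$.

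Thus $d$ is a period of $\kappa$. Symmetrically, if $|\kappa|-d'$ is the greatest sink other than $|\kappa|$, then $d'$ is a period. The source $d$ leads to two different sinks, so $d<|\kappa|-d'\le|\kappa|-\tau$. The theorem of Fine and Wilf gives $\tau\mid d$.
\end{proof}

Let the \emph{frame} $\Theta$ be the graph obtained from $R$ by reducing the vertices modulo $\tau$ and identifying edges with the same label and the same ends. Let $O$ and $O'$ be the images of $0$ and $|\kappa|$, and let $\nm\Theta$ be the sum of $\nm x$ over the labels $x$ of all edges. An unknown is \emph{private} if it labels exactly one edge of $\Theta$.

\begin{theorem} \label{thm:frame}
The frame has one of two shapes.
\begin{itemize}
\item A \emph{theta} consists of paths $\alpha,\beta$ from $O$ to $O'$ and a possibly empty path $\gamma$ from $O'$ to $O$. We put $U=\alpha\gamma$ and $V=\beta\gamma$.
\item A \emph{dumbbell} consists of a loop $U$ at $O$, a nonempty path $\beta$ from $O$ to $O'$, and a loop $V$ at $O'$.
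\end{itemize}
Write $\nm U=ae$ and $\nm V=be$ with $\gcd(a,b)=1$. Then the following hold.
\begin{enumerate}
\item We have $a,b\ge2$, $\lambda=\pm(b\Psi(U)-a\Psi(V))$ and $|\kappa|=\nm\Theta-e$.
\item For a theta, $R$ consists of copies of $\alpha$ starting at $ie$ for $0\le i<b$, of $\beta$ starting at $ie$ for $0\le i<a$, and of $\gamma$ ending at $ie$ for $\min(a,b)\le i<\max(a,b)$. For a dumbbell, it consists of copies of $U$ starting at $ie$ for $0\le i<b$, of $V$ starting at $ie+\nm\beta$ for $0\le i<a$, and of $\beta$ starting at some multiples of $e$.
\item Every set of edges of $\Theta$ of total length at least $2e$ contains an edge with a private label.
\item The shortest prefixes of $u$ and $v$ whose images are longer than $\kappa$ label paths of $\Theta$ starting at $O$. The corresponding suffixes label paths ending at $O'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Extend $\kappa$ to a bi-infinite word of period $\tau$, reduce its graph modulo $\tau$, and let $\widehat\Theta$ be the component containing $\Theta$. A closed walk in $\widehat\Theta$ of signed length zero lifts to a cycle. By Theorem \ref{thm:cell}, its homology class is a multiple of the class of $R$. So the cycle space of $\widehat\Theta$ has dimension at most two.

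Suppose that a vertex of $\Theta$ has no incoming edge, and let $t$ be the greatest vertex of $R$ above it. Then $t$ is a source and $t\ge d\ge\tau$. Consider the copy of $t$ in the last cell of $u^\circ=v^\circ$. Any other cell containing this vertex would start a positive multiple of $\tau$ earlier, contradicting the choice of $t$. So $u^\circ-v^\circ$ has two outgoing edges at a nonzero vertex, which is impossible. Symmetrically, every vertex of $\Theta$ has an outgoing edge.

The dimension of the cycle space of $\Theta$ is $1+\sum(\text{outdegree}-1)$, and similarly for indegrees. Hence $O$ has outdegree two, $O'$ has indegree two, and all other degrees are one. This leaves the two stated shapes. We note for later use that $\widehat\Theta$ is $\Theta$ with trees attached, so a path of $\widehat\Theta$ between vertices of $\Theta$ stays in $\Theta$.

The class of $R$ is nonzero and has signed length zero, so it is a nonzero integer multiple of $bU-aV$. Thus $R$ passes through $\alpha$, or through $U$ in a dumbbell, at least $b$ times, and these copies start at distinct multiples of $e$. In a dumbbell the last copy of $U$ is followed by $\beta$. In both cases $|\kappa|\ge\nm\Theta-e$.

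On the other hand, the copies listed in the second claim form a cycle with suitable signs. For a dumbbell, the signed positions of the copies of $\beta$ are given by the polynomial $(X^{ae}-1)(X^{be}-1)/(X^e-1)$. This cycle lies between $0$ and $\nm\Theta-e$, so it is $\pm R$. If $a=1$ or $b=1$, it has only one source. This proves the first two claims.

Let $x$ label $m_x$ edges of $\Theta$. By Theorem \ref{thm:cell}, $\sum_{x\in\alp(r)}(m_x-1)\nm x<\nm\Theta-|\kappa|=e$. Thus the edges whose labels are not private have total length less than $2e$.

By Lemma \ref{lem:second}, a cell of $u^\circ=v^\circ$ that starts at a position at most $|\kappa|$ overlaps the cell at $d$ in at least $\tau$ letters, so it starts at a multiple of $\tau$. Every edge of $u^\circ$ and $v^\circ$ is in a cell, and $\nm{u^\circ}\ge|\kappa|+d$. This proves the last claim for prefixes. The case of suffixes is symmetric.
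\end{proof}

Let $\pi$ be the prefix of $\kappa$ of length $e$. Put $\widetilde V=V$ for a theta and $\widetilde V=\beta V\beta^{-1}$ for a dumbbell. Then $g(U)=\pi^a$ and $g(\widetilde V)=\pi^b$, and $r$ is a word in $U,\widetilde V$ with exponent sums $\pm(b,-a)$.

\section{Keys} \label{sect:keys}

A nontrivial balanced equation is \emph{irreducible} if no nonempty proper prefixes $u',v'$ of its two sides satisfy $\Psi(u')=\Psi(v')$. From now on $E:u=v$ is irreducible. Its sides begin with different unknowns and end with different unknowns.

To a nonerasing reduced solution $g$ of $E$ we attach an unknown $z$, called its \emph{key}, and words $p,s\in\Xi^*$ in one of four ways.
\begin{itemize}
\item[I.] The circuit has one source, $r=pq^{-1}$ with $p,q\in\Xi^+$, and $z$ occurs once in $p$ and not in $q$. We put $s=q$.
\item[II.] The frame is a theta, $b=a+1$, and $z$ is private and in $\gamma$.
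\item[III.] The frame is a theta, $a>b$, and $z$ is private and in $\alpha$.
\item[IV.] The frame is a dumbbell, and $z$ is private and in $U$.
\end{itemize}
One of these types always applies, after exchanging $p$ and $q$, or $\alpha$ and $\beta$, if necessary. If there is one source, then $\nm{pq}=2|\kappa|$, so some unknown occurs once in $pq$ by Theorem \ref{thm:cell}. Otherwise both $U$ and $V$ contain a private unknown by Theorem \ref{thm:frame}. If a theta is not of type II, then either $\gamma$ has no private unknown, or $|a-b|\ge2$. In both cases the longer one of $\alpha$ and $\beta$ has a private unknown.

We call $g$ a \emph{left} solution if $u$ and $p$ begin with the same unknown. The other solutions are left solutions of $v=u$, so we assume that $g$ is left. Let $w\in\{u,v\}$ be the side that ends with the same unknown as $p$, and let $w'$ be the other side. For types II--IV the following table defines $p$ and $s$, and lists prefixes and suffixes given by Theorem \ref{thm:frame}.
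\[
\begin{array}{c|cc|cccc}
 &p&s&u\text{ begins}&v\text{ begins}&w\text{ ends}&w'\text{ ends}\\ \hline
\text{II}&\alpha\gamma\alpha&\beta&\alpha\gamma&\beta&\gamma\alpha&\beta\\
\text{III}&\alpha&\beta\gamma&\alpha&\beta\gamma&\alpha&\gamma\beta\\
\text{IV}&U\beta&\beta V&U&\beta V&U\beta&V
\end{array}
\]
For type II, let $q=(\beta\alpha^{-1})^{a-1}\beta$. Then $g(p)=g(q)$, because $g(\beta\alpha^{-1})=\pi$. So for types I and II, $g$ maps $F(\Xi\smallsetminus\{z\})$ onto $F(\Gamma)$. These free groups have the same rank, so this map is an isomorphism, and the kernel of $g$ is the normal closure of $pq^{-1}$.

In all cases $z$ occurs once in $p$ and not in $s$. We choose the sign of $\lambda$ so that $\lambda_z>0$, and write
\[
 p=AzB,\qquad \Delta=\alp(p),\qquad Y=\alp(r)\smallsetminus\Delta=\alp(s)\smallsetminus\Delta .
\]
We say that $c$ \emph{precedes} $c'$ in a word if the first $c$ comes before the first $c'$.

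\begin{lemma} \label{lem:key}
A left solution has the following properties.
\begin{enumerate}
\item[(a)] The word $Az$ is a prefix of $u$, and $zB$ is a suffix of $w$. The set $Y$ is nonempty, and $\lambda_y<0$ for $y\in Y$.
\item[(b)] Every $y\in Y$ precedes $z$ and all free unknowns in $v$, and occurs in $w'$ after the last $z$.
\item[(c)] The longest prefix of $u$ in $\Delta^*$ and the longest suffix of $w$ in $\Delta^*$ contain all of $\Delta$.
\item[(d)] Let $c\in\Delta$. If an unknown outside $\Delta$ precedes $c$ in $v$, then the prefix of $u$ ending with the first $c$ is a prefix of $p$. If an unknown outside $\Delta$ occurs in $w'$ after the last $c$, then the suffix of $w$ beginning with the last $c$ is a suffix of $p$.
\item[(e)] If $c$ does not precede $z$ in $v$, and an unknown outside $\Delta$ occurs in $w'$ after the last $c$, then $c\notin\alp(s)$.
\item[(f)] Let $y\in Y$, $y'\notin\Delta$ and $c\in\alp(B)$. If $y$ precedes $y'$ and $c$ in $v$, but $y'$ precedes $y$ in $u$, then $c$ occurs in $u$ between the first $z$ and the first $y'$.
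\end{enumerate}
\end{lemma}
\begin{proof}
For type I, the remarks at the end of Sect.~\ref{sect:cells} show that $u$ begins with $Az$, and that $v$ agrees with $q$ up to the first occurrence of each $y\in Y$. The mirror statements hold for $w$ and $w'$. For the other types we use the table. The set $Y$ is nonempty for types I and II by Theorem \ref{thm:cell}, since $\nm p=|\kappa|$. For types III and IV it contains a private unknown of $V$. The signs follow from the formulas for $\lambda$. This proves (a) and (b).

The table also gives (c), (d) and (e) for types II--IV, except for the first half of (c) for type IV, and it gives (f) for types III and IV. Here we use the fact that for type IV an unknown of $\Delta$ that is preceded in $v$ by an unknown outside $\Delta$ is not in $\beta$.

For the remaining cases we substitute $z=A^{-1}qB^{-1}$, which makes $u$ and $v$ equal in the free group. Let $T$ be a set of unknowns outside $\Delta$ that meets $\alp(q)$. These unknowns occur only with positive exponents, so they never cancel. The two sides therefore have the same sequence of letters of $T$, and the same \emph{gaps} between these letters, as group elements. Each $z$ contributes a \emph{block} of $N$ consecutive terms to the sequence, where $N$ is the number of letters of $T$ in $q$. An occurrence of $z$ in $u$ is \emph{matched} if its block is also a block of $v$. The first one is unmatched by (a) and (b).

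Let $q^-$ and $q^+$ be the parts of $q$ before its first and after its last letter of $T$. Consider an unmatched $z$ in $u$, and let $u'$ be the word between it and the next letter of $T\cup\{z\}$. Computed in $u$, the gap after its block is
\begin{equation} \label{eq:gap}
 q^+B^{-1}u'\qquad\text{or}\qquad q^+B^{-1}u'A^{-1}q^- .
\end{equation}
There is no cancellation in $q^+B^{-1}$, because $p$ and $q$ end differently. Computed in $v$, the gap is an inner gap of $q$, or a word $v'\in\Xi^*$, or $v'A^{-1}q^-$. The last form occurs exactly when a block of $v$ begins after the gap. In particular, if $u'$ is followed by a matched $z$, then $q^+B^{-1}u'=v'$.

\emph{Proof of (f) for types I and II.} Let $T=\{y,y'\}$, and take the last unmatched $z$ before the first $y'$ in $u$. The word $u'$ is followed by a matched $z$ or by $y'$. Every block begins with $y$, and for type II every inner gap containing $\alpha^{-1}$ is followed by $y$. So in either case $q^+B^{-1}u'$ equals a word in $\Xi^*$. Hence $B$ is a prefix of $u'$.

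\emph{Proof of (c), (d) and (e) for type I.} Let $T=\Xi\smallsetminus\Delta$. The computation in $v$ shows that only unknowns of $A$ can occur with a negative exponent in the reduced form of \eqref{eq:gap}.

For (c), take the last unmatched $z$ before the first letter of $T$ in $u$. The same conclusion holds for $q^+B^{-1}u'$, so every unknown of $B$ is in $A$ or in $u'$.

For (d), we can assume that $c\notin\alp(Az)$. Take the first $z$ in $u$. Because $c$ is not in $q^-$, the letters $c^{-1}$ in \eqref{eq:gap} can disappear only if $u'$ agrees with $B$ up to them. The second halves of (c) and (d) are symmetric.

For (e), let $v$ have $k\ge1$ letters of $T$ before its first $z$. The first block of $u$ consists of the first $N$ terms of the sequence. So $q^-$ and the inner gaps of $q$ with index less than $k$ occur in $v$ before the first $z$. If $k<N$, then the $k$th gap of $q$ equals $v'A^{-1}q^-$, so its letters are in $v'q^-$, and for $i>k$ the $i$th gap equals the $(i-k)$th. None of these contains $c$. Neither does $q^+$, which is the longest suffix of $w'$ in $\Delta^*$.

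\emph{Proof of the first half of (c) for type IV.} Write $U=U_1zU_2$ and $V=V_1cV_2$ with $c$ private. Define $\sigma$ by
\[
 z\mapsto z(U_2U_1z)^{a-1},\qquad c\mapsto c(V_2V_1c)^{b-1},
\]
fixing the other unknowns. Then $\sigma(U)=U^a$ and $\sigma(\widetilde V)=\widetilde V^b$, so $\sigma(r)=1$, and hence $\sigma(u)=\sigma(v)$, follows from the relation $U\beta=\beta V$. The argument for type I applies to this equation with $q=\beta V$. If $u_0$ is the longest prefix of $u$ in $\Delta^*$, it shows that $\alp(\sigma(u_0))=\Delta$. Since $u_0$ begins with $U$, also $\alp(u_0)=\Delta$.
\end{proof}

\section{Sets of Solutions} \label{sect:solsets}

Let $E_0$ be a nontrivial balanced equation with finitely many classes. Cut it at all pairs of prefixes with equal Parikh vectors, and let $E:u=v$ be a nontrivial piece. Then $E$ is irreducible, and every solution of $E_0$ solves $E$. We choose one reduced solution from every nonerasing class of $E_0$ and identify the class with it.

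Let $\psi:\Xi\to\Q$, extended additively to words and vectors. If $\psi(\lambda)=0$ for a class $g$, then $\psi$ factors through $g$ and assigns a \emph{level} to every word over $\Gamma$. The level of an edge is the level of the prefix at which it starts. For $c\in\alp(r)$, let $\tp_g(c)$ be the highest level of a $c$-edge of $R$. For an unknown $c$ of $E$, let $H_c$ be the maximum of $\psi(t)$ over all $t$ such that $tc$ is a prefix of $u$ or $v$. The next lemma adapts an argument from \cite{NoSa22}.

\begin{lemma} \label{lem:top}
For every class $g$ with $\psi(\lambda)=0$ there is a number $t_g$ such that
\[
 t_g+\tp_g(c)\le H_c\qquad\text{for all }c\in\alp(r).
\]
For each unknown $c$ of $E$, all but at most one of these classes satisfy both $c\in\alp(r)$ and equality. In particular, $c$ is free for at most one class.
\end{lemma}
\begin{proof}
Write $u-v=QR$ with $Q\in\cA$, and let $t_g$ be the highest level of a word in $Q$. The domain $\cA$ is graded by levels, so $t_g+\tp_g(c)$ is the highest level of a $c$-edge in $u-v$. This gives the inequality.

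If it is strict or $c$ is free, then $u$ and $v$ have the same $c$-edges of level $H_c$. Let $u'$ and $v'$ be the prefixes before the first such edges. They depend only on $\psi$ and $c$, and $g(u')=g(v')$. The vector $\Psi(u')-\Psi(v')$ is nonzero by irreducibility and parallel to $\lambda$, so it determines the class. For the last claim take $\psi=0$.
\end{proof}

By Lemma \ref{lem:key}(c), the sets $\Delta$ of the left classes are totally ordered by inclusion. Let $y$ be the first unknown of $v$ outside the largest one. Let $\cL$ be the set of left classes for which $y$ is not free. It omits at most one left class. Every class in $\cL$ has $y\in Y$, so $y$ precedes all their keys in $v$.

\begin{lemma} \label{lem:order}
The side $w$ is the same for all classes in $\cL$. For $g_1,g_2\in\cL$ the following hold.
\begin{enumerate}
\item If $\Delta_1\subsetneq\Delta_2$, then $z_2\notin\Delta_1$ and $\Delta_1\subseteq\alp(B_2)$.
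\item If $\Delta_1=\Delta_2$, then $p_1=p_2$.
\item If $z_2$ does not precede $z_1$ in $v$, then $z_2\notin\alp(s_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We refer to the parts of Lemma \ref{lem:key}. For each class in $\cL$, the unknown $y$ occurs in $w'$ after the last $z$. By (c), this is impossible in the side $w$ of a class with the largest $\Delta$. So $w$ is common to all of $\cL$, and the third claim follows from (e).

If $z_2\in\Delta_1$, then $A_2,B_2\in\Delta_1^*$ by (c), so $\Delta_2\subseteq\Delta_1$. If $z_2\notin\Delta_1$, then $B_2$ contains all of $\Delta_1$ by (c). This proves the first claim.

The second claim follows from (a) if $z_1=z_2$, so let $z_1$ precede $z_2$ in $u$. By (d), $A_2z_2$ is a prefix of $p_1$. Thus $A_2=A_1z_1t$, where $tz_2$ is a prefix of $B_1$. In particular, $z_1$ occurs neither in $t$ nor in $B_2$, which is a suffix of $B_1$. By (d) again, $z_1B_1$ is a suffix of $p_2=A_1z_1tz_2B_2$. Hence $B_1=tz_2B_2$ and $p_1=p_2$.
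\end{proof}

\begin{lemma} \label{lem:group}
At most four classes in $\cL$ have the same set $\Delta$.
\end{lemma}
\begin{proof}
Suppose that there are five. They have the same word $p$. Let $z$ be the key among theirs whose first occurrence in $v$ is latest. It occurs once in $p$ and, by Lemma \ref{lem:order}, in none of the words $s$, so we can use it as the key of all five.

By Lemma \ref{lem:key}(b), if one of these classes has a free unknown occurring in $E$, then the last unknown outside $\Delta$ to appear in $v$ is free for it. So by Lemma \ref{lem:top}, four of the classes, $g_1,\dots,g_4$, have no free unknown in $E$. We will find $h$ and $f_1,\dots,f_4$ as in Lemma \ref{lem:four}, with $f_k(r_k)=1$ and $|f_k(z)|>0$. Then $f_k$ solves $E_0$, and the numbers $|f_k(z)|$ are distinct by Lemma \ref{lem:classes}. Thus $E_0$ has infinitely many classes, a contradiction.

\emph{Case 1: all four have type I or II.} For $j\ne k$, Lemma \ref{lem:classes} and Stiemke's theorem of the alternative give a nonzero combination $\xi\lambda_j+\eta\lambda_k\ge0$. The coordinate $z$ shows that $\xi+\eta\ge0$, and the coordinate $y$ that $\xi$ or $\eta$ is negative. So one of the two vectors is componentwise at least a positive multiple of the other. This relation is transitive, and we can assume that $\lambda_1$ is greatest. Let $h=g_1$, with length type $L$. Then $L\cdot\lambda_k\le0$ for all $k$. Putting $f_k(z)=h(A^{-1}q_kB^{-1})$ gives $|f_k(z)|=L_z-L\cdot\lambda_k>0$.

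\emph{Case 2: some have type III or IV.} We first show that these have the same frame. Their words $s$ are prefixes of $v$. Take the longest one, and let $c$ be a private unknown in the corresponding $V$. Then $c\notin\Delta$ and $c$ is not free, so it occurs exactly once in each of these words $s$. Thus $c$ is private and lies on $V$ in each frame.

Fix one of these classes. We claim that the prefix of $u$ ending with its second letter from $\{z,c\}$ labels a path of $\Theta$ from $O$. Let $I$ be the longest prefix of $g(u)$ with period $\tau$, and let $C$ be the part of $u-v$ formed by the cells inside $I$. A cell that shares a $z$-edge or a $c$-edge with one of these starts at a multiple of $\tau$, so it is inside $I$ as well. Thus the $z$-edges and $c$-edges of $C$ lie on $u$ with coefficient $1$ or on $v$ with coefficient $-1$. They include the first $z$ of $u$ and the first $c$ of $v$.

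The homology class of $C$ in $\Theta$ is $k(bU-aV)$ for an integer $k$. If $u$ had no second edge of this kind, the coefficient of $z$ would give $kb\le1$. The coefficient of $c$, which is $-ka$ or $-k(a-b)$, would be negative, giving $k\ge1$. This contradicts $b\ge2$. So $u$ has a second such edge inside $I$. The path leading to it projects to $\widehat\Theta$, and hence to $\Theta$, as claimed.

Let $A'c$ be the prefix of $v$ ending with the first $c$, and $cB'$ the suffix of $w'$ beginning with the last $c$. Let $t$ be the prefix of $u$ before its second letter from $\{z,c\}$. Put $D=tA^{-1}$ if this letter is $z$ and $D=tA'^{-1}$ if it is $c$, and put $D'=p(A'cB')^{-1}$. These group elements do not depend on the class. If $c$ lies on $\gamma$, then $(D,D')=(UV^{-1},UV^{-2})$, and otherwise $(D,D')=(U,U\widetilde V^{-1})$. So they generate the group of labels of closed walks of $\Theta$ at $O$. A folded graph without leaves is determined by this group \cite{St83}. Hence the frames coincide.

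Let $g$ be one of the classes of type III or IV, and let $N$ be a large common multiple of their numbers $b_k$. Obtain $h$ from $g$ by lengthening $g(z)$ and $g(c)$ by multiples of $e$, as factors of $\pi^\infty$, so that $h(U)=\pi^{Na}$ and $h(\widetilde V)=\pi^{Nb}$. If $c$ lies on $\gamma$, this is possible because $a>b$. Then $h(r)=1$.

Each $\Psi(h(x))$ differs from $\Psi(g(x))$ by a multiple of $\Psi(\pi)$. So the kernel of the map $\Q^\Xi\to\Q^\Gamma$ induced by $h$ lies in the span of $\lambda$ and $\Psi(U)$, and it must be $\Q\lambda$. As $\lambda_z\ne0$, the independence condition of Lemma \ref{lem:four} holds.

If $g_k$ has type III or IV, define $f_k(z)$ by $f_k(U)=\pi^{Nba_k/b_k}$. Then $f_k(r_k)=1$. Up to an additive constant, $|f_k(z)|$ is $Nbe(a_k/b_k-1)$ if $c$ lies on $\gamma$, in which case $a_k>b_k$, and $Nbea_k/b_k$ otherwise. If $g_k$ has type I or II, put $f_k(z)=h(A^{-1}q_kB^{-1})$. Its exponent sum grows with $|h(c)|$, because $c\in Y_k$. So all $|f_k(z)|$ are positive for large $N$.
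\end{proof}

It remains to bound the number of different sets $\Delta$. This is the step that removes the dependence on $n$.

\begin{lemma} \label{lem:count}
The set $\cL$ has at most $23$ elements.
\end{lemma}
\begin{proof}
Suppose that it has at least 24, and sort them by $\Delta$. Call the first two classes \emph{low} and the last two \emph{high}. By Lemma \ref{lem:group}, at least $24-5-5=14$ classes have $\Delta$ strictly between the low sets and the high sets. Let $z^*$ be the high key whose first occurrence in $v$ is later, and let $\zeta$ be the low key whose first occurrence in $v$ is later. The unknown $z^*$ is free for at most one of the 14 classes. From the others we can choose $g_1,\dots,g_4$ with $\Delta_1\subsetneq\dots\subsetneq\Delta_4$.

By Lemmas \ref{lem:order} and \ref{lem:key}(c), the first occurrences in $u$ come in the following order: the unknowns of the low sets, then $z_1,\dots,z_4$, then the high keys, then $y$. In $v$, the unknown $z^*\in Y_i$ precedes $z_i$. So the unknowns of
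\[
 M=\{z_1,z_2,z_3,z_4,z^*\}
\]
are not in the set $\Delta$ of a low class, are not in the word $s$ of a high class by Lemma \ref{lem:order}, and are preceded by $y$ in $v$.

Choose a nonzero $\psi$ that is supported on $M$ and vanishes on the vectors $\lambda$ of the four low and high classes. It is not supported on $z^*$ alone, because $z^*$ is the key of one of them. Let $i$ be least with $\psi(z_i)\ne0$. We can assume that $\psi(z_i)>0$. Let $y'$ be the first of $z_{i+1},\dots,z_4$ and the high keys to appear in $u$. Lemma \ref{lem:key}(f), applied to $g_i$, gives an occurrence of $\zeta$ in $u$ between the first $z_i$ and the first $y'$. It has positive level and lies in the prefix $A$ of both high classes. The first $\zeta$ of $u$ and the first $y$ of $v$ have level zero.

We claim that
\begin{equation} \label{eq:tops}
 \tp_g(\zeta)\le\tp_g(y)\quad\text{if $g$ is low and $\zeta\in\alp(r)$},\qquad
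 \tp_g(\zeta)>\tp_g(y)\quad\text{if $g$ is high}.
\end{equation}
For types II--IV we use the description of $R$ in Theorem \ref{thm:frame}. We let $\mu$ be the level of $\pi$, so that $\psi(U)=a\mu$ and $\psi(V)=b\mu$.

Let $g$ be low. The first $y$ of $v$ is an edge of $R$, so $\tp_g(y)\ge0$. We have $\zeta\notin\alp(s)$ by Lemma \ref{lem:order}, and $\psi$ vanishes on $\Delta$. For type I this gives $\tp_g(\zeta)=0$. The same holds for types II and IV, where $\mu=0$. For type III we have $\tp_g(\zeta)=\max(0,(b-1)\mu)$. If $\mu>0$, then $\psi(\beta)=(b-a)\mu\ne0$, so $\beta$ contains an unknown of $M$ and hence the first $y$ of $v$. Then $\tp_g(y)\ge(a-1)\mu>\tp_g(\zeta)$.

Let $g$ be high. The path $A$ lies on $R$, so $\tp_g(\zeta)>0$. Now $\psi$ vanishes on $\alp(s)$. For type I this gives $\tp_g(y)=0$. The same holds for types III and IV, where $\mu=0$. For type II we have $\tp_g(y)=\max(0,(a-1)\mu)$. If $\mu>0$, then $\psi(\alpha)=-\mu\ne0$, so $\alpha$ contains an unknown of $M$ and hence the first $\zeta$ of $u$. Then $\tp_g(\zeta)\ge a\mu>\tp_g(y)$. This proves \eqref{eq:tops}.

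Equality holds in Lemma \ref{lem:top} for $\zeta$ and some low class $g$, and for $y$ and some high class $g'$. Therefore
\[
 0\ge\tp_g(\zeta)-\tp_g(y)\ge H_\zeta-H_y\ge\tp_{g'}(\zeta)-\tp_{g'}(y)>0,
\]
a contradiction.
\end{proof}

\begin{theorem} \label{thm:main}
A nontrivial equation on any number of unknowns has either infinitely many classes or at most $49$.
\end{theorem}
\begin{proof}
An unbalanced equation has at most one class, because $\lambda$ is parallel to the difference of the Parikh vectors of its sides. Let $E_0$ be balanced with finitely many classes. By Lemma \ref{lem:count} it has at most 24 left classes, and so at most 48 nonerasing classes.

It has at most one erasing class, by an observation from \cite{HoZe15}. Indeed, if deleting $x$ makes $E_0$ trivial and so does deleting $x'\ne x$, then every morphism under which $x$ and $x'$ commute is a solution. Mapping $x$ to $1^k$, $x'$ to $1$, and the other unknowns to the other letters then gives infinitely many classes.
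\end{proof}

\begin{theorem} \label{thm:cover}
Let $E_1,E_2$ be nontrivial equations on $n$ unknowns whose sets of solutions of rank $n-1$ differ. Their common reduced solutions form at most $49$ classes. In particular, the length types of their common solutions of rank $n-1$ are covered by $49$ hyperplanes of $\Q^n$.
\end{theorem}
\begin{proof}
If one of the equations is unbalanced, there is at most one class. Otherwise the pair is equivalent to the single equation obtained by concatenating their left sides and their right sides.

Let $g$ be a common reduced solution. Replacing each letter of $\Gamma$ by a positive power of itself gives common solutions of rank $n-1$. Their length types are not covered by finitely many proper subspaces of $\lambda^\perp$. Thus $\lambda^\perp$ is one of the hyperplanes of Theorem \ref{thm:finite}, so there are finitely many classes, and Theorem \ref{thm:main} applies.
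\end{proof}

\section{Independent Systems} \label{sect:indsyst}

We can now answer the question in the introduction. The hypotheses of the next theorem are those of \cite[Theorem 6.1]{Sa11}, where the bound is $|E_1|^2+1$.

\begin{theorem} \label{thm:chain}
Let $E_1,\dots,E_m$ be nontrivial equations on $n$ unknowns with a common solution of rank $n-1$. Suppose that for each $i<m$ some morphism of rank $n-1$ solves $E_1,\dots,E_i$ but not $E_{i+1}$. Then $m\le50$.
\end{theorem}
\begin{proof}
Let $m\ge2$. Theorem \ref{thm:cover} applies to $E_1,E_2$. The morphisms for $i=2,\dots,m-1$ and the common solution are $m-1$ solutions of this pair, and no two of them satisfy the same equations. By Lemma \ref{lem:classes}, their reduced morphisms are in different classes. Thus $m-1\le49$.
\end{proof}

Any three of the four equations in \cite{Ha26} satisfy the hypotheses for $n=3$, and adding unused unknowns gives an example for every $n\ge3$. So the optimal bound is at least three.

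Following \cite{HoZe15}, a system is \emph{strongly independent} if for each of its equations some morphism of rank $n-1$ violates that equation and solves all the others. A sequence of equations is a \emph{chain} if each equation is violated by some morphism, of any rank, that solves the earlier ones.

\begin{corollary}
A strongly independent system on any number of unknowns has at most $51$ equations. A chain on three unknowns has at most $54$ equations.
\end{corollary}
\begin{proof}
After one equation is removed from a strongly independent system, Theorem \ref{thm:chain} applies to the rest.

In a chain on three unknowns, consider the equations that are violated by a solution of rank two of the earlier ones. Theorem \ref{thm:chain} applies to all of them but the last, so there are at most 51. They include the first equation, which is violated by an injective morphism to a binary alphabet. Every other equation of the chain is violated by a periodic solution of the earlier ones. So the linear condition it imposes on length types is independent of the earlier conditions, and this can happen at most three times.
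\end{proof}

\end{document}
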